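\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\el}{\boldsymbol{\ell}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathbb{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Intermittent Chaos and Arbitrary Dynamics\\ in a Quorum Sensing System with Two Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This study concerns the two-delay quorum sensing model of Flores-P\'erez, Gonz\'alez-Olvera and Bre\~na-Medina, in which intermittent chaos was reported on numerical grounds. We prove that, with the kinetic parameters fixed at the values of those simulations, the two delays alone can generate arbitrary finite-dimensional dynamics. Every flow on a closed manifold occurs, up to additional phase variables and an arbitrarily small $C^k$ error, on an invariant manifold of positive solutions. Every Anosov diffeomorphism is an exact topological factor of a Poincar\'e map of the model. In particular, there are unbounded open sets of delays with positive topological entropy and with Type-II intermittent solutions. The proof tunes any number of oscillatory modes to near-criticality and uses an invariant manifold reduction that is uniform in the delays. The delays required are large, and the invariant sets are not claimed to be attracting.
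\end{abstract}

\section{Introduction}

Bacteria coordinate their behaviour through quorum sensing (QS). They release signalling molecules, called autoinducers, and change their gene expression as these accumulate~\cite{miller}. Transcription and translation take time, so the response lags behind the signal, and different sub-populations may lag by different amounts.

Harris {\em et al.}~\cite{harris} proposed an activator-inhibitor model of QS and located Shilnikov bifurcations in it by numerical continuation. Flores-P\'erez {\em et al.}~\cite{flores} added two delays and computed the Hopf curves of the resulting delay differential equation (DDE). Their simulations show alternating periodic and chaotic windows, which they attribute to the Type-II intermittency of Pomeau and Manneville~\cite{pm}. Similar alternation has since been observed in other two-delay systems~\cite{dutta,salinas}. In all these works the evidence for chaos is numerical.

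Proofs of chaos in DDEs have often relied on specially designed feedback functions, as in~\cite{heiden}. The Mackey--Glass equation was recently treated by H\'enot {\em et al.}~\cite{henot} with computer assistance. A stronger form of complexity is the realisation of arbitrary vector fields, developed for parabolic equations by Pol\'a\v{c}ik~\cite{polacik} and for DDEs by Faria and Magalh\~aes~\cite{faria} and Choi and LeBlanc~\cite{choi}. Those DDE results choose the nonlinearity freely and use more delays as the dimension grows. Likewise, Buono and LeBlanc~\cite{buono} place $N$ rationally independent pairs of eigenvalues on the imaginary axis using $N$ delays.

In this paper the nonlinearity is fixed, and only the two delays of~\cite{flores} vary. Theorem~\ref{thm:main} shows that this suffices to realise every flow on a closed manifold, up to phase variables and a small error. Corollaries~\ref{cor:anosov} and~\ref{cor:int} deduce chaos and Type-II intermittency. To our knowledge, these are the first proofs of chaos for this model.

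The mechanism is as follows. We take $\tau_1=n_1T+h$ and $\tau_2=n_2T$, with integers $n_1,n_2$. A large offset $h$ makes many frequencies available, and $T$ selects some of them and sets their growth rates. The selected amplitudes obey a Lotka--Volterra system, which can reproduce any flow if $n_1/n_2$ is suitably chosen. We build on the crossing curves of Gu {\em et al.}~\cite{gu} and on the picture of large-delay spectra in~\cite{lichtner}. The idea of realising flows in Lotka--Volterra systems is that of Kozlov and Vakulenko~\cite{kozlov}; here the interaction matrix is dictated by the model, so a different construction is needed.

Section~\ref{sec:model} presents the system. Section~\ref{sec:local} studies its critical modes and their cubic interaction. Section~\ref{sec:bif} derives the amplitude equations, and Section~\ref{sec:chaos} proves the main results. Section~\ref{sec:end} discusses their scope. Each result is stated after its derivation.

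\section{The time delayed QS system}\label{sec:model}

Let $w$, $v$ and $u$ denote autoinducers, static bacteria and motile bacteria. The model of~\cite{flores} is
\begin{equation}\label{eq:qs}
\begin{aligned}
\dot w&=dv(u+v)-cwv,\\
\dot v&=w(t-\tau_1)\,vu^2+a\varepsilon v-v^2,\\
\dot u&=\frac{w(t-\tau_2)\,u^2}{1+Ku^2}+av-buv,
\end{aligned}
\end{equation}
with positive parameters. Intermittency is reported there for the values in Table~\ref{tab:par}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}\hline
$a$&$b$&$\varepsilon$&$c$&$d$&$K$\\\hline
$0.0428$&$1.4$&$0.1$&$0.16$&$0.0522$&$0.0435$\\\hline
\end{tabular}
\caption{Kinetic parameters of the intermittency simulations in~\cite{flores}.}\label{tab:par}
\end{table}

For a positive steady-state $E=(w_*,v_*,u_*)$, define
\[
g=\frac{v_*}{u_*+v_*},\quad f=1-g,\quad m=1-\frac{a\varepsilon}{v_*},\quad
\nu=\frac{Ku_*^2}{1+Ku_*^2},\quad \kappa=b-\frac a{u_*},\quad D=2(1-\nu)\kappa-b .
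\]
Set $(w,v,u)=(w_*(1+x),v_*(1+y),u_*(1+z))$, and measure time and delays in units of $1/v_*$. With $x_i=x(t-\tau_i)$, the system becomes
\begin{equation}\label{eq:rel}
\begin{aligned}
c^{-1}\dot x&=(1+y)(fz+gy-x),\\
\dot y&=(1+y)\left[m(1+x_1)(1+z)^2-m-y\right],\\
\dot z&=\frac{\kappa(1+x_2)(1+z)^2}{1+\nu(2z+z^2)}-(1+y)(\kappa+bz).
\end{aligned}
\end{equation}
We abbreviate it as $LX=\frac12B(X,X)+\frac16C(X,X,X)+O(|X|^4)$, where $X=(x,y,z)$ and $L$ collects the derivatives and linear terms. The symmetric multilinear forms $B$ and $C$ act on the five components $(x,y,z,x_1,x_2)$.

\section{Steady-states and critical modes}\label{sec:local}

\subsection{Positive steady-states}

A number $0<u<\sqrt{c/d}$ gives a positive steady-state precisely when
\begin{equation}\label{eq:ss}
b=\frac1u\left(a+\frac{1-a\varepsilon/v}{1+Ku^2}\right),\qquad\text{where}\quad v=\frac{du^3+a\varepsilon c}{c-du^2},\quad w=\frac{d(u+v)}c .
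\end{equation}
For Table~\ref{tab:par}, the right-hand side of the first equation exceeds $1.401$ at $u=0.708$ and is below $1.3998$ at $u=0.709$. Hence there is a steady-state in between, the one called $E_1$ in~\cite{flores}. Monotonicity in $u$ gives
\begin{equation}\label{eq:box}
\begin{gathered}
0.1685<g<0.1691,\qquad 1.0305<1/m<1.0308,\\
0.0213<\nu<0.0215,\qquad 1.0450<b/\kappa<1.0452 .
\end{gathered}
\end{equation}
All decimal bounds below follow from~\eqref{eq:box} by elementary arithmetic.

\subsection{Critical modes and their interaction}

A {\em mode} is a triple $s=(\lambda,\zeta_1,\zeta_2)$, where $\zeta_i\ne0$ stands for $e^{-\lambda\tau_i}$. We add modes by adding the $\lambda$'s and multiplying the $\zeta$'s, so that $0=(0,1,1)$. The characteristic matrix is
\[
\Delta(s)=\begin{pmatrix}1+\lambda/c&-g&-f\\-m\zeta_1&\lambda+1&-2m\\-\kappa\zeta_2&\kappa&\lambda-D\end{pmatrix}.
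\]
Let $\mathbf P$ be its lower right $2\times2$ block and $P=\det\mathbf P=(\lambda+1)(\lambda-D)+2m\kappa$. Then $\det\Delta=p_3+p_1\zeta_1+p_2\zeta_2$, where
\[
p_3=(1+\lambda/c)P,\qquad p_1=m(f\kappa+gD-g\lambda),\qquad p_2=-\kappa(f+2mg+f\lambda).
\]
Put $p=p_1+p_2+p_3$, $Q_i=p_i\zeta_i/P$ and $q=1+\lambda/c+Q_1+Q_2$. Block inversion gives
\begin{equation}\label{eq:R}
R:=\Delta^{-1}=\frac{\ee\,\el}{q}+\begin{pmatrix}0&0\\0&\mathbf P^{-1}\end{pmatrix},\qquad
\ee=\begin{pmatrix}1\\ \mathbf P^{-1}(m\zeta_1,\kappa\zeta_2)^{\top}\end{pmatrix},\qquad
\el=\left(1,\,(g,f)\mathbf P^{-1}\right).
\end{equation}
The {\em critical set} $\Gamma$ consists of the zeros of $q$ with $\lambda=i\omega$ imaginary and $|\zeta_1|=|\zeta_2|=1$. At such a zero, $1+\lambda/c$, $Q_1$ and $Q_2$ form a triangle~\cite{gu}.

The usual cubic coefficient for the action of a mode $s'$ on a mode $s$ is
\begin{equation}\label{eq:gamma}
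\begin{split}
\gamma(s,s')=\el(s)\big[&C(\ee,\ee',\bar\ee')+B\big(\ee,R(0)B(\ee',\bar\ee')\big)\\
&+B\big(\ee',R(s-s')B(\ee,\bar\ee')\big)+B\big(\bar\ee',R(s+s')B(\ee,\ee')\big)\big].
\end{split}
\end{equation}
Here $\ee=\ee(s)$, $\ee'=\ee(s')$ and $\bar\ee'=\ee(-s')$. Each vector has the delayed components $x_i=\zeta_ix$ of its own mode. The coefficient for the action of $s$ on itself is $\gamma(s,s)/2$.

We use three open conditions on $E$.
\begin{itemize}
\item[(H1)] $0<D<2m\kappa$ and $D\ne1$. Moreover, $1$, $A_1=p_1(0)/P(0)$ and $A_2=-p_2(0)/P(0)$ are the sides of a non-degenerate triangle.
\end{itemize}
Under (H1), none of $P,p_1,p_2,p_3$ has an imaginary zero, and $q(0)=1+A_1-A_2>0$. The set $\Gamma$ is compact, and its triangle degenerates at only finitely many points. Elsewhere $\Gamma$ consists of two analytic graphs over $\omega$. At $\omega=0$ it has two points, which we call $\pm s_*$.
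\begin{itemize}
\item[(H2)] $q(2s_*)\ne0$, and at $s_*=(0,\zeta_1,\zeta_2)$ the real parts of $\gamma(s_*,s_*)/\zeta_1$ and $\gamma(s_*,s_*)/\zeta_2$ have positive product.
\item[(H3)] The following number is not zero:
\[
\Xi=\frac{3D+2\kappa+f\kappa/g-2c}{2c(D+2f\kappa)}+\frac{2D+b-c}{c\,[D+f(\kappa+D+b)]}-\frac{2p'(0)}{p(0)} .
\]
\end{itemize}

\subsubsection{Verification of the conditions}

The number $\gamma(s_*,s_*)/2$ has an intrinsic description. Drop the derivatives in~\eqref{eq:rel} and seek a series $X=Z\ee\,e^{i\theta}+\mathrm{c.c.}+O(|Z|^2)$, on which the delays act as phase shifts. All equations can be solved through cubic order, except that the right-hand side of the first retains the residual $\frac12\gamma Z|Z|^2e^{i\theta}+\mathrm{c.c.}$ This residual is unaffected by changes of variables tangent to the identity, and by multiplying the first equation by a function equal to one at $E$.

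We may therefore let $x,y,z$ denote logarithmic deviations for this computation. The equations become
\[
x_1=\Phi_1(y)-2z,\qquad x_2=y-\Phi_2(z),\qquad x=z+\Phi_3(y-z),
\]
where
\begin{gather*}
\Phi_1(t)=\log\frac{e^t-1+m}{m},\qquad \Phi_3(t)=\log(f+ge^t),\\
\Phi_2(t)=2t-\log(1-\nu+\nu e^{2t})-\log\frac{be^t-b+\kappa}{\kappa}.
\end{gather*}
Derivatives are taken at $0$. With $J=2-\Phi_1'\Phi_2'$, we have $A_1=(f+g\Phi_2')/J$ and $A_2=(f\Phi_1'+2g)/J$; put also $A_3=1$. The linear response of the three arguments $(y,z,y-z)$ is
\[
S(x_1,x_2)=J^{-1}\big(2x_2-\Phi_2'x_1,\ \ \Phi_1'x_2-x_1,\ \ (2-\Phi_1')x_2+(1-\Phi_2')x_1\big).
\]
Their first harmonic is $\xi=S(\zeta_1,\zeta_2)$. The harmonics $j=0,2$ are forced by $n_i^{(0)}=\Phi_i''|\xi_i|^2$ and $n_i^{(2)}=\frac12\Phi_i''\xi_i^2$, and are given by
\[
x^{(j)}=\frac{\sum_iA_in_i^{(j)}}{q(js_*)},\qquad
\xi^{(j)}=S\big(\zeta_1^jx^{(j)}-n_1^{(j)},\ \zeta_2^jx^{(j)}+n_2^{(j)}\big).
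\]
Consequently,
\begin{equation}\label{eq:g0}
\tfrac12\gamma(s_*,s_*)=\sum_{i=1}^3\tfrac12A_i\Phi_i'''|\xi_i|^2\xi_i+\sum_{i=1}^3A_i\Phi_i''\big(\xi_i\xi_i^{(0)}+\bar\xi_i\xi_i^{(2)}\big)=:\gamma_3+\gamma_2 .
\end{equation}

At $E_1$ we have
\[
1.0594<J<1.0604,\quad 0.9289<A_1<0.93,\quad 1.1258<A_2<1.1277,\quad 1.221<D<1.223,
\]
and $2m\kappa>2.5$, so (H1) holds. By the law of cosines, we can choose $s_*$ so that $\zeta=\zeta_1/\zeta_2$ lies within $0.0011$ of $0.541+0.841i$. The remaining data are as follows.
\[
\begin{array}{c|cccc}
i&\Phi_i'&\Phi_i''&\Phi_i'''&\xi_i/\zeta_2\ \text{(to within $0.003$)}\\\hline
1&(1.0305,1.0308)&(-0.0318,-0.0314)&(0.0333,0.0338)&1.421-0.724i\\
2&(0.9118,0.9124)&(-0.0372,-0.0361)&(-0.2126,-0.2109)&0.462-0.793i\\
3&(0.1685,0.1691)&(0.1401,0.1406)&(0.0928,0.0930)&0.959+0.070i
\end{array}
\]
The three coefficients $\frac12A_i\Phi_i'''|\xi_i|^2$ lie in $(0.039,0.041)$, $(-0.102,-0.099)$ and $(0.042,0.044)$. Hence
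\[
\Re(\gamma_3/\zeta_2)>0.047,\qquad \Im(\gamma_3/\zeta_2)>0.05,\qquad \Re(\gamma_3/\zeta_1)>0.06 .
\]

It remains to bound $\gamma_2$. The weights $A_i|\Phi_i''\xi_i|$ are below $0.048$, $0.039$ and $0.136$. An input $(x_1,x_2)$ of $S$ therefore contributes at most $0.09|x_1|+0.26|x_2|$ to $|\gamma_2|$.
\begin{itemize}
\item The vector $n^{(0)}$ is componentwise within $0.002$ of $(-0.080,-0.031,0.130)$, and $0.801<q(0)<0.805$. Thus $0.018<x^{(0)}<0.034$, and the two inputs have moduli below $0.12$ and $0.016$.
\item The vector $n^{(2)}/\zeta_2^2$ is within $0.002$ of $(-0.024+0.033i,\ 0.008+0.013i,\ 0.064+0.009i)$, and $|n^{(2)}_i|=|n^{(0)}_i|/2$. Also $|q(2s_*)|=|(A_2-A_1\zeta)^2+A_1\zeta^2-A_2|>1.7$. Thus $|x^{(2)}|<0.048$, and the inputs have moduli below $0.09$ and $0.065$.
\end{itemize}
Altogether $|\gamma_2|<0.04$, which proves (H2). The first two fractions in $\Xi$ exceed $11$ and $5$, while $p(0)>1.1$ and $0<p'(0)<7.13$. Hence $\Xi>3$, which proves (H3).

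The conditions can also be checked in closed form as $a,K\to0$, provided $d<cb^2$. Then~\eqref{eq:ss} has a root tending to $1/b$. In the limit, $m=1$, $\nu=0$, $\kappa=D=b$ and $g=d/(cb^2)$. The functions $\Phi_1,\Phi_2$ become the identity, with $A_1=1$ and $A_2=1+g=2\Re\zeta$. Moreover $q(2s_*)=-f(2+g)\zeta_2^2$, and~\eqref{eq:g0} equals $\zeta_2fg/(2+g)$. So (H1) and (H2) hold if $b\ne1$. Finally, $\Xi$ becomes a rational function of $(b,c,g)$, which is not identically zero because it is unbounded as $g\to0$. We have obtained the following.

\begin{prop}\label{prop:H}
System~\eqref{eq:qs} has a positive steady-state satisfying {\rm(H1)--(H3)} in each of these cases:
\begin{itemize}
\item[(i)] for the parameters in Table~\ref{tab:par}, and for all parameters sufficiently close to them;
\item[(ii)] for any $\varepsilon$, any $(b,c,d)$ with $d<cb^2$ outside an algebraic hypersurface, and all sufficiently small $a$ and $K$.
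\end{itemize}
\end{prop}

From now on we assume (H1)--(H3).

\subsubsection{A change of criticality}

For a delay ratio $r$, define $M_r=-(rQ_1+Q_2)$ and
\[
\KK_r(s,s')=\frac12\left[\frac{\gamma(s,s')}{M_r(s)}+\frac{\gamma(-s,-s')}{M_r(-s)}\right].
\]
On $\Gamma$, and for real $r$, this equals $\Re[\gamma(s,s')/M_r(s)]$. At $s_*$ we have $Q_1=A_1\zeta_1$ and $Q_2=-A_2\zeta_2$. By (H2), $\Re(\gamma(s,s)\bar Q_1)$ and $\Re(\gamma(s,s)\bar Q_2)$ have opposite signs on a short arc of $\Gamma$ with $\omega>0$ that ends at $s_*$. On this arc, the equation $\KK_r(s,s)=0$ has a simple positive root $r=r(\omega)$.

Let $\beta_1$ and $\beta_2$ be the derivatives of $\KK_r(s,s')$ with respect to the frequencies of $s$ and $s'$. They are taken at $s'=s$, with $r$ frozen at $r(\omega)$. Then $\beta_1+\beta_2=-r'(\omega)\,\partial_r\KK_r$. We show that none of $\beta_1$, $\beta_2$ and $\beta_1\pm\beta_2$ vanishes identically. They are algebraic functions of $\lambda=i\omega$, so we may continue them to $\lambda=\infty$.

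The complexification of $\Gamma$ is $q(s)=q(-s)=0$. With $U=-p_1\zeta_1/p_3=1+p_2\zeta_2/p_3$, it reads
\begin{equation}\label{eq:U}
U^2-(1+a_1-a_2)U+a_1=0,\qquad a_i=\frac{p_i(\lambda)p_i(-\lambda)}{p_3(\lambda)p_3(-\lambda)}=O(\lambda^{-4}).
\end{equation}
On the imaginary axis the discriminant is real, negative at $0$ and positive near infinity. So there is a non-zero branch point, and the two branches are continuations of one another. They are exchanged by $s\mapsto-s$. On the branch with $1-U\sim a_2$ we have
\begin{equation}\label{eq:inf}
\zeta_1\sim\frac{\lambda^2}{cmg},\qquad \zeta_2^{-1}\sim\frac{\lambda^2}{c\kappa f},
\end{equation}
and, by~\eqref{eq:R},
\begin{gather*}
\ee(s)=\Big(1,\frac{\lambda}{cg}+O(1),O(1)\Big),\qquad \ee(-s)=\Big(1,O(1),-\frac{\lambda}{cf}+O(1)\Big),\\
\el(\pm s)=\Big(1,\pm\frac g\lambda,\pm\frac f\lambda\Big)+O(\lambda^{-2}).
\end{gather*}

Take $s'$ on the same branch, with $\lambda'=\lambda-\sigma$ and $\sigma$ in a small fixed disc. The first equation of~\eqref{eq:rel} has no delayed variables, and the other two are affine in them. The term with $C$ in~\eqref{eq:gamma} is therefore $O(\lambda^3)$. Since $|q(s+s')|\asymp|\lambda|^3$, formula~\eqref{eq:R} shows that $R(s+s')B(\ee,\ee')$ has undelayed components $O(\lambda^2)$ and delayed components $O(\lambda^3)$. Hence the last term in~\eqref{eq:gamma} is also $O(\lambda^3)$. The same bounds hold for $\gamma(-s,-s')$.

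The two middle terms are larger. The monomial $2mx_1z$ shows that $B(\ee,\bar\ee')$, $B(\bar\ee,\ee')$ and $B(\ee',\bar\ee')$ all equal
\[
(0,\Lambda,0)^\top+O(\lambda^2),\qquad \Lambda=-\frac{2\lambda^3}{c^2fg}.
\]
Moreover, $s-s'=(\sigma,1,1)+O(1/\lambda)$. The second column of $R(\sigma,1,1)$ is
\[
(v_x,v_y,v_z)=-\frac1{p(\sigma)}\Big(f\kappa+gD-g\sigma,\ \ f\kappa+(1+\sigma/c)(D-\sigma),\ \ \kappa(f+\sigma/c)\Big).
\]
Call this vector $\mathbf v$. The quadratic terms of~\eqref{eq:rel} give
\begin{align*}
\el(s)B(\ee',\mathbf v)&=(\lambda/c)F(\sigma)+O(1),&F&=2v_y+2v_z+\sigma v_x/(cg),\\
\el(-s)B(\bar\ee',\mathbf v)&=-(\lambda/c)\tilde F(\sigma)+O(1),&\tilde F&=v_y+2(1-\nu)v_z .
\end{align*}
Both $F(0)$ and $\tilde F(0)$ are negative, and differentiation gives $F'(0)/F(0)+\tilde F'(0)/\tilde F(0)=\Xi$. As $M_r(s)\sim r\lambda/c$ and $M_r(-s)\sim-\lambda/c$, we obtain
\[
2\KK_r(s,s')=\Lambda\left[\frac{F(0)+F(\sigma)}r+\tilde F(0)+\tilde F(-\sigma)\right]+O(\lambda^2),
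\]
uniformly in $\sigma$ and locally uniformly in $r\ne0$.

It follows that the continuation of $r(\omega)$ equals $-F(0)/\tilde F(0)+O(1/\lambda)$. This limit is negative, so $r(\omega)$ is not constant and $\beta_1+\beta_2\not\equiv0$. By Cauchy's estimates,
\[
\beta_1+\beta_2=i\,\partial_\lambda\KK_r=O(\lambda^2),\qquad
\beta_2=-i\,\partial_\sigma\KK_r=\tfrac i2\Lambda\tilde F(0)\,\Xi+O(\lambda^2).
\]
By (H3), each of $\beta_1$, $\beta_2$ and $\beta_1-\beta_2$ has exact order $\lambda^3$.

Choose a real sub-arc on which none of the four functions vanishes, so that $r(\omega)$ covers an interval. The pairs $(n_1,n_2)$ with $\zeta_2^{n_1}=\zeta_1^{n_2}$ at $s_*$ form a proper subgroup of $\mathbb Z^2$. Every interval contains two Farey neighbours, and these generate $\mathbb Z^2$, so one of them lies outside the subgroup. This proves the next statement.

\begin{prop}\label{prop:bautin}
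There are coprime positive integers $n_1,n_2$ and a mode $s_0\in\Gamma$, with frequency $\omega_0>0$ and non-degenerate triangle, having the following properties. The function $\Psi=\zeta_2^{n_1}\zeta_1^{-n_2}$ satisfies $\Psi(s_*)\neq1$. Near $(s_0,s_0)$, the kernel $\KK=\KK_{n_1/n_2}$ is analytic and
\[
\KK(s,s')=\beta_1(\omega-\omega_0)+\beta_2(\omega'-\omega_0)+\text{higher order terms},\qquad \beta_1\beta_2(\beta_1^2-\beta_2^2)\ne0 .
\]
\end{prop}

\subsection{Existence of independent crossing frequencies}

Fix these integers, write $M=M_{n_1/n_2}$, and set
\begin{equation}\label{eq:tau}
\tau_1=n_1T+h,\qquad\tau_2=n_2T,\qquad \hat s(\lambda,\theta)=(\lambda,e^{-\lambda h-in_1\theta},e^{-in_2\theta}).
\end{equation}
The characteristic matrix of the DDE is $\Delta(\hat s(\lambda,-i\lambda T))$. A {\em crossing mode} is a point $\hat s(i\omega,\theta)\in\Gamma$ with $\omega,\theta$ real. Equivalently, it is a point of $\Gamma$ at which
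\begin{equation}\label{eq:cross}
\Psi(s)=e^{in_2h\omega}.
\end{equation}
Crossing modes do not depend on $T$, and none has $\omega=0$. Any given sub-arc of $\Gamma$ near $s_0$ contains one once $h$ is large.

By~\eqref{eq:inf}, the two branches $\Psi_\pm$ of $\Psi$ have orders $\lambda^{\mp2(n_1+n_2)}$ at infinity, so their ratio is not constant. We discard those $h$ for which~\eqref{eq:cross} holds at a degenerate triangle or at a point where $\Psi_+=\Psi_-$. We also discard the critical values of the functions $(\arg\Psi+2\pi j)/(n_2\omega)$, $j\in\mathbb Z$. Only countably many values are lost.

For the remaining $h$, every crossing is transversal, that is, $(\omega,\theta)\mapsto q(\hat s(i\omega,\theta))$ is a local diffeomorphism there. The crossing modes $\pm s_1,\dots,\pm s_{N_0}$ are then finite in number. Their frequencies $\omega_j>0$ are distinct and locally analytic in $h$.

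To exclude rational relations we use Ax's theorem~\cite{ax}. It states that if analytic functions $\phi_1,\dots,\phi_l$ of one variable, $l\ge1$, are linearly independent over $\mathbb Q$ modulo constants, then $\mathbb C(\phi_1,\dots,\phi_l,e^{\phi_1},\dots,e^{\phi_l})$ has transcendence degree at least $l+1$.

Let $\phi_j=in_2h\omega_j(h)$, numbered so that $\phi_1,\dots,\phi_l$ is a basis of their rational span modulo constants. By~\eqref{eq:cross}, $e^{\phi_j}=\Psi_j(\phi_j/(n_2h))$ for a branch $\Psi_j$ of the algebraic function $\Psi$. Hence $h,\phi_1,\dots,\phi_l$ are algebraically independent.

Suppose that $\sum k_j\omega_j(h)\equiv0$ for integers $k_j$, not all zero. Then $\prod_j\Psi_j(\phi_j/(n_2h))^{k_j}=1$. Every $\phi_j$ is an affine function of $\phi_1,\dots,\phi_l$, so this is an algebraic relation between $h,\phi_1,\dots,\phi_l$. It must hold identically when these are treated as independent variables. Freezing the $\phi_j$ and varying $h$ gives
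\[
\prod_j\Psi_j(it\omega_j)^{k_j}=1\qquad\text{for all $t$ near $1$}.
\]
Let $\omega_j$ be the smallest frequency with $k_j\ne0$, and let $\lambda_b$ be a finite branch point of~\eqref{eq:U} of largest modulus. Continue the identity to a neighbourhood of $t=\lambda_b/(i\omega_j)$, and once around this point. The arguments of the other factors have modulus greater than $|\lambda_b|$, so only the $j$th factor changes branch. Thus $(\Psi_+/\Psi_-)^{k_j}\equiv1$, a contradiction. Each relation therefore holds for only countably many $h$, and we conclude as follows.

\begin{prop}\label{prop:indep}
For all but countably many $h>0$, the crossing modes are finite in number and transversal, and their positive frequencies are linearly independent over $\mathbb Q$. They become dense in an arc of $\Gamma$ around $s_0$ as $h\to\infty$.
\end{prop}

\section{Bifurcation analysis for large delays}\label{sec:bif}

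Fix $h$ as in Proposition~\ref{prop:indep}. Select any crossing modes $s_j=\hat s(i\omega_j,\theta_j)$, numbered $1,\dots,N$, and any $\mu\in\mathbb R^N$. We shall derive amplitude equations for these modes with growth rates $\mu_j/2$. The spectral gap is only of order $T^{-2}$, so the estimates must be uniform in $T$.

\subsection{Tuning of eigenvalues and linear estimates}

Near $(i\omega_j,\theta_j)$, the zeros of $q\circ\hat s$ form a graph $\theta=\Theta_j(\lambda)$. Transversality means that $\chi_j=\Im\frac{d}{d\omega}\Theta_j(i\omega)|_{\omega_j}$ is not zero. Let $\delta>0$ be small. By Kronecker's theorem there is a sequence $T\to\infty$ along which, modulo $2\pi$,
\begin{equation}\label{eq:tune}
\omega_jT-\theta_j=\frac{\delta\mu_j}{2\chi_j}+o(1)\quad(j\le N),\qquad
\omega_jT-\theta_j=\pi+o(1)\quad(N<j\le N_0).
\end{equation}
In this section $o(1)$ refers to $T\to\infty$ with $\delta$ fixed. All other constants are independent of $\delta$ and $T$, once $T$ is large.

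Fix a small $c_0>0$ and take $\delta\ll c_0$. For $j\le N$, Rouch\'e's theorem gives exactly one eigenvalue $\lambda_j$ in the disc $|\lambda-i\omega_j|\le2c_0/T$. Expanding the equation $-i\lambda T=\Theta_j(\lambda)$ modulo $2\pi$ yields
\begin{equation}\label{eq:eig}
\lambda_j=i\omega_j+O(\delta/T),\qquad \Re\lambda_j=\frac{\delta\mu_j/2+o(1)}{T^2}.
\end{equation}
The derivative of $q(\hat s(\lambda,-i\lambda T))$ at $\lambda_j$ is $n_2TM(s_j)+O(1)$. By~\eqref{eq:R}, the resolvent $R_T(\lambda)=R(\hat s(\lambda,-i\lambda T))$ has a residue $\ee_j\el_j$ there, with
\begin{equation}\label{eq:res}
\ee_j\to\ee(s_j),\qquad n_2T\el_j\to\el(s_j)/M(s_j).
\end{equation}

Choose $t_0>0$ with $3t_0\max_j\omega_j<2\pi$. Let $\Pi$ be the monic real polynomial with fourfold roots at $e^{\pm i\omega_jt_0}$ for $j\le N_0$, and further roots at $e^{-\lambda_jt_0}$ and $e^{-\bar\lambda_jt_0}$ for $j\le N$. We let $\Pi$ act on functions as a polynomial in the shift $X\mapsto X(\cdot-t_0)$. Define kernels $G$ and $H$ by their two-sided Laplace transforms,
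\[
\hat G=R_T-\sum_{j\le N}\left(\frac{\ee_j\el_j}{\lambda-\lambda_j}+\frac{\bar\ee_j\bar\el_j}{\lambda-\bar\lambda_j}\right),\qquad \hat H=\Pi(e^{-\lambda t_0})R_T .
\]
We claim that, for some fixed $\eta_0>0$,
\begin{equation}\label{eq:green}
\int_{\mathbb R}\left(T^{-1}|G(t)|+|H(t)|\right)e^{\eta_0|t|/T^2}\,dt=O(1).
\end{equation}

Write $\|\varphi\|_W$ for the $L^1$ norm of the inverse Fourier transform of $\varphi$. We use two inequalities:
\begin{gather}
\|\varphi\|_W\lesssim\|\varphi\|_2^{1/2}\|\varphi'\|_2^{1/2},\label{eq:W1}\\
\|\omega\mapsto\varphi(\omega,\omega T)\|_W\lesssim\sup_\theta\big(\|\varphi(\cdot,\theta)\|_W+\|\partial_\theta^2\varphi(\cdot,\theta)\|_W\big).\label{eq:W2}
\end{gather}
The first follows from Cauchy--Schwarz and Plancherel. The second, for $\varphi$ that is $2\pi$-periodic in $\theta$, follows by expanding in a Fourier series.

Work on a line $\lambda=\sigma+i\omega$ with $|\sigma|\le\eta_0/T^2$. For $\omega$ near $\omega_j$ and real $\theta$, let $d_j=|\omega-\omega_j|+\operatorname{dist}(\theta,\theta_j+2\pi\mathbb Z)$. If $\eta_0\ll c_0$, transversality shows that the derivatives of order $i$ of $R(\hat s(\sigma+i\omega,\theta-i\sigma T))$ in $(\omega,\theta)$ are $O(d_j^{-1-i})$ wherever $d_j\ge c_0/(2T)$. In particular, $\hat G$ and $\hat H$ are analytic in the strip. A smooth partition of unity in $\omega$ now gives three kinds of pieces, negative frequencies being symmetric.
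\begin{itemize}
\item[(i)] Away from all $\pm\omega_j$, the matrix $R$ and its derivatives are $O(1/(1+|\omega|))$. By~\eqref{eq:W1} and~\eqref{eq:W2}, this piece contributes $O(1)$ to both kernels.
\item[(ii)] Consider a dyadic shell $|\omega-\omega_j|\asymp\varrho$, with $\varrho\gtrsim1/T$. It contains $O(\varrho T)$ periods of $\omega T$, so $\int|R_T|^2=O(1)$ and $\int|R_T'|^2=O(T^2/\varrho^2)$ on it. By~\eqref{eq:W1} it contributes $O(\sqrt{T/\varrho})$ to $G$, and these bounds sum to $O(T)$. By~\eqref{eq:W2} it contributes $O(\varrho^4\varrho^{-3})$ to $H$, and these sum to $O(1)$.
\item[(iii)] On $|\omega-\omega_j|\le c_0/T$, both $\hat H$ and $R_T$ minus its pole are bounded, with derivative $O(T)$. For $j>N$ there is no pole to remove, by~\eqref{eq:tune}. By~\eqref{eq:W1} these pieces contribute $O(1)$. So do the tails of the subtracted poles, whose residues are $O(1/T)$.
\end{itemize}
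Taking $\sigma=\pm\eta_0/T^2$ proves~\eqref{eq:green}.

\subsection{Amplitude equations}

Replace $X$ by $\alpha X$, where $\alpha^2=n_2\delta/T$. The system becomes
\begin{equation}\label{eq:scaled}
LX=\tfrac\alpha2B(X,X)+\alpha^2C_\alpha(X),\qquad C_\alpha(X)=\tfrac16C(X,X,X)+O(\alpha).
\end{equation}
By~\eqref{eq:green}, $\alpha^2G$ is small. The kernel $\alpha G$ need not be, so we first rewrite the quadratic term.

By Proposition~\ref{prop:indep} and the choice of $t_0$, the product of two roots of $\Pi$ stays away from all roots of $\Pi$. Hence $\Pi(\zeta\zeta')$ is invertible, uniformly in $T$, in the finite-dimensional algebra $\mathbb R[\zeta,\zeta']/(\Pi(\zeta),\Pi(\zeta'))$. So $1$ is a combination of $\Pi(\zeta\zeta')$, $\Pi(\zeta)$ and $\Pi(\zeta')$, with polynomial multipliers of bounded degree and bounded coefficients. Let $\zeta$ and $\zeta'$ act as the shift on the two arguments of $B$. We obtain the exact identity
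\begin{equation}\label{eq:bezout}
\tfrac12B(X,X)=\Pi B_1(X,X)+B_2(X,\Pi X).
\end{equation}
Here $B_1$ and $B_2$ are uniformly bounded bilinear expressions in finitely many shifts of size $O(T)$.

Given $Z(0)\in\mathbb C^N$, we solve on the whole real line the system
\begin{equation}\label{eq:LP}
\begin{aligned}
\dot Z_j&=\lambda_jZ_j+\alpha^2\el_jW,\qquad W:=B_2(X,Y)+C_\alpha(X),\\
X&=\textstyle\sum_j(\ee_jZ_j+\mathrm{c.c.})+\alpha H*B_1(X,X)+\alpha^2G*W,\\
Y&=H*\left[\tfrac12B(X,X)+\alpha C_\alpha(X)\right].
\end{aligned}
\end{equation}
A bounded solution satisfies $LX=\alpha\Pi B_1(X,X)+\alpha^2W$. Convolving with $H$ and using~\eqref{eq:bezout} gives
\[
\Pi X-\alpha Y=-\alpha H*B_2(X,\Pi X-\alpha Y).
\]
If $\alpha\sup|X|$ is small, this forces $\Pi X=\alpha Y$, and then $X$ solves~\eqref{eq:scaled}.

Fix a ball $\mathcal B\subset\mathbb C^N$ centred at $0$. In the first equation of~\eqref{eq:LP}, multiply all terms except $i\Im\lambda_jZ_j$ by a radial cut-off equal to one near $\mathcal B$. Truncate $X$, and then $Y$, in the nonlinear terms. By~\eqref{eq:green}, the levels can be fixed so large that these two truncations are never active for small $\delta$ and $\alpha$.

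Write the first equation in integral form, and use the norms $\sup_te^{-\eta'|t|/T^2}|\cdot|$ with $\eta_0/(k+2)\le\eta'\le\eta_0$, where $k\ge1$ is given. By~\eqref{eq:eig}--\eqref{eq:green}, the dependence of $X$ on $Z$, and of $Y$ on $X$, has Lipschitz constant $O(1)$. All other Lipschitz constants are $O(\delta+\alpha)$. The system is thus a uniform contraction in the norm $\|Z\|+c_1\|X\|+c_1^2\|Y\|$, for a small fixed $c_1$.

The theorem on contractions on a scale of Banach spaces~\cite{vvg} applies as in the proof of the centre manifold theorem. It shows that the fixed point is a $C^{k+1}$ function of $Z(0)$ in the norm with $\eta'=\eta_0$. Its derivatives are bounded uniformly in $\delta$ and $T$. Indeed, each solves a linear equation with the same contraction constant, forced by derivatives of lower order. By uniqueness and translation invariance, $W(t)=\mathcal W(Z(t))$ for a function $\mathcal W$ bounded in $C^{k+1}$. The first equation of~\eqref{eq:LP} is therefore an autonomous ordinary differential equation.

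To identify $\mathcal W$, put $X^0=\sum_j\ee_jZ_j(0)e^{i\Im\lambda_jt}+\mathrm{c.c.}$ Let $X^1$ be the trigonometric polynomial solving $LX^1=\frac12B(X^0,X^0)$. It is uniformly bounded because no $\omega_i\pm\omega_j$ is a crossing frequency. From~\eqref{eq:green} and~\eqref{eq:LP},
\[
|X-X^0|+|Y-\Pi X^1|=O\big((\delta+\alpha)(1+|t|/T^2)\big).
\]
So $\mathcal W$ is within $O(\delta+\alpha)$ of the cubic polynomial given by $B_2(X^0,\Pi X^1)+\frac16C(X^0,X^0,X^0)$ at $t=0$. By interpolation with the $C^{k+1}$ bound, the difference is also small in $C^k(\mathcal B)$. In the same way, $Z(0)\mapsto X|_{[-1,0]}$ is $C^1$-close to a fixed injective linear map, so it embeds $\mathcal B$.

Polarising~\eqref{eq:bezout} gives
\[
B(X^0,X^1)-B_2(X^0,\Pi X^1)=B_2(X^1,\Pi X^0)+\Pi\left[B_1(X^0,X^1)+B_1(X^1,X^0)\right].
\]
The operator $\Pi$ is $o(1)$ at the frequencies $\pm\Im\lambda_j$. Hence the resonant monomials $Z_i|Z_j|^2$ have, up to $o(1)$, the coefficients given by~\eqref{eq:gamma}. All other cubic monomials are non-resonant by Proposition~\ref{prop:indep}. A polynomial change of variables of size $O(\delta/T^2)$ removes them.

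The estimates use~\eqref{eq:tune} only up to a tolerance, together with finitely many non-resonance inequalities. They therefore remain valid for all $(h,T)$ close enough to a chosen pair. Taking first $\delta$ small and then $T$ large, we arrive at the following.

\begin{prop}\label{prop:amp}
Fix $h$, modes $s_1,\dots,s_N$, a vector $\mu$, a ball $\mathcal B$, an integer $k\ge1$ and $\eta_1>0$. For an unbounded open set of delays, there is a $C^k$ embedding of $\mathcal B$ into the phase space of~\eqref{eq:qs}, within $\eta_1$ of $E$, and an equation
\begin{equation}\label{eq:amp}
Z_i'=Z_i\Big[i\Omega_i+\frac{\mu_i}2+\sum_{j=1}^N\Big(1-\frac{\delta_{ij}}2\Big)\frac{\gamma(s_i,s_j)}{M(s_i)}|Z_j|^2\Big]+\EE_i(Z),\qquad\|\EE\|_{C^k(\mathcal B)}<\eta_1,
\end{equation}
with real constants $\Omega_i$. After a constant rescaling of time, the embedding maps every solution of~\eqref{eq:amp} that remains in $\mathcal B$ for all time to a solution of~\eqref{eq:qs}.
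\end{prop}

\section{Arbitrary dynamics and intermittent chaos}\label{sec:chaos}

Fix a closed manifold $\MM$, a smooth vector field $V$ on it, an integer $k\geq1$ and $\eta>0$. The symbols in the next two subsections are unrelated to the kinetic parameters.

\subsection{Persistence of a realised flow}

A compact invariant $C^k$ manifold is {\em $k$-normally hyperbolic} if the linearised flow grows at most like $e^{\varrho|t|}$ along it and has an exponential dichotomy of rate greater than $k\varrho$ on its normal bundle. Such manifolds persist under $C^k$-small perturbations of a flow or diffeomorphism. They are locally unique and vary continuously in $C^k$~\cite[Theorem~4.1]{hps}.

We say that an ordinary differential equation {\em carries} $V$ if it has such a manifold, together with a smooth map from a neighbourhood of it to some $\MM\times\TT^n$, with two properties. The map restricts to a diffeomorphism on the manifold, and in the resulting coordinates $(\mathbf p,\theta)$ we have
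\begin{equation}\label{eq:carry}
\dot{\mathbf p}=\kappa_0\left[V(\mathbf p)+\EE(\mathbf p,\theta)\right],\qquad\|\EE\|_{C^k}<\eta,
\end{equation}
for a constant $\kappa_0>0$. We use three rules.
\begin{itemize}
\item[(P1)] Carrying $V$ is a $C^k$-open property.
\item[(P2)] Suppose that $\dot y=Y(y)$ carries $V$, and let $\Phi$ be smooth. Then every $C^k$-small perturbation of $\dot y=Y(y)$, $\dot\theta=\Omega+\Phi(y)$, with $\theta\in\TT^N$, carries $V$. The required smallness does not depend on $\Omega\in\mathbb R^N$.
\item[(P3)] Suppose that the equation on a slow manifold or centre manifold carries $V$. If the normal rates of that manifold exceed $k$ times its tangential rates, the full system carries $V$.
\end{itemize}
Rule (P1) is the persistence theorem. Rule (P3) holds because a block triangular linear system inherits the dichotomies of its diagonal blocks.

For (P2), the angles add only polynomial growth, so the product manifold is $k$-normally hyperbolic. The unperturbed time-one maps depend on $\Omega$ only through a rotation, and so form a compact family. In the frame $\theta-\Omega t$, Gronwall's inequality shows that the perturbed time-one map is $C^k$-close to a member of this family, uniformly in $\Omega$. The persistent manifold is invariant under the flow by local uniqueness. Finally, the component $\dot{\mathbf p}$ of the vector field does not involve $\Omega$.

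\subsection{Lotka--Volterra dynamics of the amplitudes}

Call a real square matrix $A$ {\em rich} if, for some $\mu$, the Lotka--Volterra system
\begin{equation}\label{eq:LV}
\dot y_i=\mu_i+\sum_jA_{ij}e^{y_j}
\end{equation}
carries $V$. Rich matrices form an open set, which is invariant under positive scaling. We show in three steps that the kernel $\KK$ produces a rich matrix.

\subsubsection{Existence of a rich matrix}

Embed $\MM$ in $(0,\infty)\times\mathbb C^n$, and extend $V$ to a field $\tilde V$ for which $\MM$ is attracting and $k$-normally hyperbolic. For $Z=e^{i\theta}\mathbf p\in\mathbb C^{n+1}$ put $Y_0(Z)=e^{i\theta}\tilde V(\mathbf p)$. Extend $Y_0$ smoothly from a neighbourhood of the rotated copies of $\MM$ to a large ball. By (P2), the equation $\dot Z=iZ+\delta_1Y(Z)$ carries $V$ for every $\delta_1>0$ and every $Y$ in a fixed $C^k$ neighbourhood of $Y_0$.

Consider the functions $\log(a+b\cdot Z)$ whose real affine argument is positive on the ball. Their span is $C^k$-dense, because derivatives with respect to $b$ at $b=0$ give all monomials. We may thus take $Y=i\sum_jL_j\log(a_j+b_j\cdot Z)$, with $L_j\in\mathbb C^{n+1}$. Consider the system
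\[
\dot\xi=i\xi+\delta_1\sum_jL_j\dot y_j,\qquad \delta_2\dot y_j=a_j+b_j\cdot\xi-e^{y_j}.
\]
The variable $Z=\xi-\delta_1\sum L_jy_j$ satisfies $\dot Z=iZ+i\delta_1\sum L_jy_j$. For small $\delta_1$, the critical manifold is $y_j=\log(a_j+b_j\cdot Z)+O(\delta_1)$, and the fast Jacobian $-\operatorname{diag}(e^{y_j})+O(\delta_1)$ is negative definite. By Fenichel's theorem~\cite{fenichel}, (P1) and (P3), the system carries $V$ for small $\delta_2$.

Its right-hand side is affine in $\xi$ and the $e^{y_j}$. Multiply the equation for each real component $\xi_i$ by $1+\xi_i/\varrho$, which is a small perturbation for large $\varrho$. In the variables $\log(\varrho+\xi_i)$ and $y_j$, the result has the form~\eqref{eq:LV}. So a rich matrix $A$ exists.

\subsubsection{A rich matrix of the form $g_i-\delta_{ij}$}

We reproduce $A$ as the amplitude system of a multiple Hopf point. By openness, assume that all numbers $2A_{ii}+1$ and $A_{ij}\pm A_{ji}$, $i\ne j$, are non-zero.

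For the matrix $(g_i-\delta_{ij})$, the vector $\mu$ can be chosen to place an equilibrium at any positive populations $\varrho_i$. The deviations $\xi_i=e^{y_i}-\varrho_i$ then obey
\[
\dot\xi_i=(\varrho_i+\xi_i)(g_iU-\xi_i),\qquad U=\sum_i\xi_i .
\]
Take one species with population and gain equal to $1$, and call its logarithm $y$. For $j=1,\dots,n$, take $l$ identical species with population $j$ and gain $g_j/l$. The subspace where identical species agree is invariant, with transverse eigenvalues $-j$. On it, the group totals $X_j$ satisfy
\[
\dot y=\sum_jX_j,\qquad \dot X_j=(j+X_j/l)(g_jU-X_j),\qquad U=e^y-1+\sum_jX_j .
\]
The linear part does not depend on $l$. For $l=\infty$, eliminating the $X_j$ gives
\[
\mathcal L\Big(\frac d{dt}\Big)y=e^y-1-y,\qquad \mathcal L(\lambda)=\frac\lambda{\mathcal H(\lambda)}-\lambda-1,\qquad \mathcal H(\lambda)=\sum_{j=1}^n\frac{jg_j}{\lambda+j}.
\]
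Here $\mathcal H=\mathfrak n/\mathfrak d$, where $\mathfrak d=\prod(\lambda+j)$ and $\mathfrak n$ is an arbitrary real polynomial of degree less than $n$.

Choose rationally independent $\Omega_i>0$, one for each row of $A$. For large $n$, Hermite interpolation lets us prescribe $\mathcal L(i\Omega_j)=0$, $1/\mathcal L'(i\Omega_j)=1-i$ and $1/\mathcal L(2i\Omega_j)=2A_{jj}+1$. It also lets us prescribe, for $j\ne j'$,
\[
\frac1{\mathcal L(i\Omega_j+i\Omega_{j'})}=\frac{A_{jj'}+A_{j'j}}2,\qquad
\frac1{\mathcal L(i\Omega_j-i\Omega_{j'})}=i\,\frac{A_{jj'}-A_{j'j}}2 .
\]
These data define finite non-zero values of $\mathcal H=\lambda/(\mathcal L+\lambda+1)$ and respect conjugation.

The characteristic polynomial is $\lambda\mathfrak d-(\lambda+1)\mathfrak n$. To remove unwanted imaginary roots, add $(t_1+t_2\lambda)\mathfrak w$ to $\mathfrak n$. Here $\mathfrak w$ has double zeros at the interpolation nodes and their conjugates, and no other zeros. A given non-zero imaginary root outside the nodes determines $(t_1,t_2)\in\mathbb R^2$ uniquely and smoothly, and a zero root confines $(t_1,t_2)$ to a line. So for almost every $(t_1,t_2)$, the only imaginary eigenvalues are the simple ones $\pm i\Omega_j$. In that case $\mathcal L(0)=-1$.

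Since $e^y-1-y=y^2/2+y^3/6+\cdots$, the coefficient of $Z_j|Z_{j'}|^2$ in the normal form is
\[
\frac{1-\delta_{jj'}/2}{\mathcal L'(i\Omega_j)}\left[1+\frac1{\mathcal L(0)}+\frac1{\mathcal L(i\Omega_j-i\Omega_{j'})}+\frac1{\mathcal L(i\Omega_j+i\Omega_{j'})}\right].
\]
Its real part is exactly $A_{jj'}$. For large finite $l$ it changes by $O(1/l)$, so the matrix of real parts remains rich, with some vector $\mu$. Fix such an $l$, and perturb $\mathfrak n$ to move the critical eigenvalues to $i\Omega_j+\delta_1^2\mu_j$. Scale the amplitudes by $\delta_1$. On the centre manifold, in logarithmic polar coordinates and slow time, we obtain a system as in (P2), with error tending to zero with $\delta_1$. By (P2) and (P3), some matrix $(g_i-\delta_{ij})$ is rich.

\subsubsection{A rich matrix generated by the kernel}

We first note that a matrix is rich if its Schur complement with respect to a non-zero diagonal entry $A_{NN}$ is rich. To see this, write $e^{y_N}=1/\delta_1+\xi$ and absorb the terms $A_{iN}/\delta_1$ into $\mu$. With a suitable $\mu_N$ we obtain
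\[
\dot y_i=\tilde\mu_i+\sum_{j<N}A_{ij}e^{y_j}+A_{iN}\xi,\qquad
\delta_1\dot\xi=(1+\delta_1\xi)\Big(\sum_{j<N}A_{Nj}e^{y_j}+A_{NN}\xi\Big).
\]
The slow flow is~\eqref{eq:LV} for the Schur complement, so~\cite{fenichel}, (P1) and (P3) apply.

Now take modes near $s_0$ with frequencies $\omega_0+\delta_2\sigma_i/(\beta_1+\beta_2)$. By Proposition~\ref{prop:bautin}, as $\delta_2\to0$,
\begin{equation}\label{eq:local}
\delta_2^{-1}\Big(1-\frac{\delta_{ij}}2\Big)\KK(s_i,s_j)\ \longrightarrow\ A_{ij}(\sigma)=k_1\sigma_i+k_2\sigma_j-\frac{\sigma_i}2\delta_{ij}.
\end{equation}
Here $k_i=\beta_i/(\beta_1+\beta_2)$, so $k_1+k_2=1$, $k_1k_2\ne0$ and $k_1\ne k_2$. We look for a rich $A(\sigma)$.

Use $n=3$ auxiliary species with $\sigma$-values $1,-2,t$, where $t>0$. If $k_1=1/6$, add two more with values $\pm1$, so that $n=5$. The sums of these values and of their reciprocals are $S_+=t-1$ and $S_-=1/2+1/t$. Put
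\[
m_i=1-2nk_i,\qquad d(t)=m_1m_2-4k_1k_2S_+S_-,\qquad \sigma_a=-\frac{m_1}{2k_1S_-},\qquad\sigma_b=-\frac{m_2}{2k_2S_-}.
\]
Then $\sigma_a\ne0$, and $\sigma_a\ne\sigma_b$ because $k_1\ne k_2$. The product $S_+S_-=(t+1)/2-1/t$ increases from $-\infty$ to $\infty$, so $d$ has exactly one zero $t_*>0$.

We eliminate the auxiliary species. For a vector $(r_i)$, let $U=\sum r_i$ and $U'=\sum\sigma_ir_i$. Let $U_0,U_0'$ be the same sums over the other species only. An auxiliary row vanishes when $r_i=2k_1U+2k_2U'/\sigma_i$, which gives
\[
m_1U-2k_2S_-U'=U_0,\qquad -2k_1S_+U+m_2U'=U_0' .
\]
The auxiliary block is therefore invertible when $d\neq0$. Solving for $U$ and $U'$ shows that the Schur complement has entries
\[
\frac{2k_1k_2S_-}{d}(\sigma_i-\sigma_a)(\sigma_j-\sigma_b)-\frac1{2S_-}-\frac{\sigma_i}2\delta_{ij}.
\]

Place the other species at $\sigma_i=\sigma_a+d\,t_i$, and let $t\to t_*$. The limit is $(\sigma_a/2)(g_i-\delta_{ij})$, where $g_i$ is a non-constant affine function of $t_i$ and hence arbitrary. If $\sigma_a<0$, reverse the signs of all the $\sigma$'s, which reverses the sign of the matrix. By the previous step, some $A(\sigma)$ has a rich Schur complement.

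Every principal minor of $A(\sigma)$ is a non-zero polynomial in $\sigma$, as one sees by taking all $\sigma_i=1$. After a small change of $\sigma$, the auxiliary species can thus be eliminated one at a time. Hence $A(\sigma)$ is rich. Together with~\eqref{eq:local} and Proposition~\ref{prop:indep}, this gives the following.

\begin{prop}\label{prop:rich}
There are $h$ as in Proposition~\ref{prop:indep} and distinct crossing modes $s_1,\dots,s_N$ for which the matrix $\big((1-\delta_{ij}/2)\KK(s_i,s_j)\big)$ is rich.
\end{prop}

\subsection{Realisation of flows by the two delays}

Take these modes and a corresponding vector $\mu$. In the coordinates $y_i=\log(2|Z_i|^2)$ and $\theta_i=\arg Z_i$, equation~\eqref{eq:amp} is a perturbation of a system as in (P2). Its $y$-component is~\eqref{eq:LV} with the matrix of Proposition~\ref{prop:rich}. Choose $\mathcal B$ to contain the corresponding invariant manifold in its interior. Then choose $\eta_1$ small enough for (P2), which is possible because the threshold does not depend on $\Omega$. Equation~\eqref{eq:amp} now carries $V$, and Proposition~\ref{prop:amp} transfers its invariant manifold to~\eqref{eq:qs}. This proves our main result.

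\begin{theorem}\label{thm:main}
Let the kinetic parameters be those of Table~\ref{tab:par} and let $E=E_1$. More generally, let $E$ be any positive steady-state satisfying {\rm(H1)--(H3)}. Let $V$ be a smooth vector field on a closed manifold $\MM$, let $k\ge1$ and let $\eta>0$.

Then, for an unbounded open set of delays $(\tau_1,\tau_2)$, system~\eqref{eq:qs} has a compact invariant $C^k$ manifold diffeomorphic to $\MM\times\TT^n$, for some $n$. It consists of positive solutions that stay within $\eta$ of $E$ for all $t\in\mathbb R$. On it, the $\MM$-component of the motion satisfies
\[
\dot{\mathbf p}=\kappa_0\left[V(\mathbf p)+\EE(\mathbf p,\theta)\right],\qquad \kappa_0>0,\qquad\|\EE\|_{C^k}<\eta .
\]
\end{theorem}

For hyperbolic dynamics the error can be removed by shadowing. Let $\mathcal P$ be an Anosov diffeomorphism of a closed manifold $\Sigma$, and let $V$ generate its suspension. For small $\eta$, the set $\Sigma\times\TT^n$ is a global cross-section of the invariant manifold. Each orbit of the return map $\mathcal R$ projects to an $O(\eta)$-pseudo-orbit of $\mathcal P$.

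By the shadowing lemma~\cite[Chapter~18]{kh}, this pseudo-orbit stays uniformly close to a unique true orbit. The initial point of that orbit defines a continuous map $\mathcal S:\Sigma\times\TT^n\to\Sigma$ with $\mathcal S\circ\mathcal R=\mathcal P\circ\mathcal S$. On each slice $\Sigma\times\{\theta\}$, the map $\mathcal S$ is close to the identity, hence homotopic to it and onto. Entropy does not increase under factor maps, and the return times are bounded. We obtain the following.

\begin{cor}\label{cor:anosov}
Under the hypotheses of Theorem~\ref{thm:main}, every Anosov diffeomorphism is a topological factor of a Poincar\'e map of~\eqref{eq:qs}, for an unbounded open set of delays. For these delays, the system has positive topological entropy on a compact invariant set of positive solutions.
\end{cor}

\subsection{Type-II intermittency}

We apply this to an invertible version of the torus model of Type-II intermittency in~\cite{pm}. The matrix $\left(\begin{smallmatrix}2+i&-1\\1&0\end{smallmatrix}\right)$ defines an automorphism of $\TT^4=\mathbb C^2/\mathbb Z[i]^2$. Its eigenvalues are $\Lambda_0e^{i\vartheta}$ and its inverse, with $\Lambda_0>1$ and $e^{i\vartheta}$ not real. Let $(re^{i\varphi},\zeta')$ be the corresponding coordinates near $0$.

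For small $r_0,\rho>0$, choose a smooth function $R_0$ with $R_0'\ge1+\rho$, such that
\[
R_0(r)=(1+\rho)r+r^3\quad(r\le r_0),\qquad R_0(r)=\Lambda_0r\quad(r\ge2r_0).
\]
Replace the radial part $\Lambda_0r$ of the automorphism by $(1-\psi)\Lambda_0r+\psi R_0(r)$. Here $\psi=\psi(|\zeta'|)$ is a cut-off equal to $1$ on $[0,r_0]$ and to $0$ beyond $2r_0$. The resulting diffeomorphism $\mathcal P_\rho$ has a block triangular derivative. One diagonal block expands by at least $1+\rho$, and the other contracts by $1/\Lambda_0$. So $\mathcal P_\rho$ is Anosov. It is also transitive, since every Anosov diffeomorphism of a torus is conjugate to a linear one~\cite[Chapter~18]{kh}.

In the {\em laminar region} $r,|\zeta'|\le r_0$, the map has the Type-II normal form
\begin{equation}\label{eq:II}
r_{j+1}=(1+\rho)r_j+r_j^3,\qquad\varphi_{j+1}=\varphi_j+\vartheta .
\end{equation}
Each step adds $1+O(\rho+r_0^2)$ to $\int dr/(\rho r+r^3)$. An orbit entering with amplitude $r>0$ therefore stays for
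\begin{equation}\label{eq:len}
\frac{1+O(\rho+r_0^2)}{2\rho}\,\log\frac{1+\rho/r^2}{1+\rho/r_0^2}+O(1)
\end{equation}
steps before it bursts. A dense orbit is reinjected infinitely often, with arbitrarily small amplitudes. Invariant probability measures lift through factor maps of compact systems, so Corollary~\ref{cor:anosov} yields our last statement.

\begin{cor}\label{cor:int}
Under the hypotheses of Theorem~\ref{thm:main}, for every small $\rho>0$ there is an unbounded open set of delays for which $\mathcal P_\rho$ is a factor of a Poincar\'e map of~\eqref{eq:qs}. Every orbit and every invariant probability measure of $\mathcal P_\rho$ is then reproduced by positive solutions. In particular, some solutions alternate forever between bursts and laminar phases of unbounded length. In the factor coordinates, these phases obey~\eqref{eq:II} exactly and last for the number of returns given by~\eqref{eq:len}.
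\end{cor}

\section{Concluding remarks}\label{sec:end}

We have proved that the two delays of~\eqref{eq:qs} produce chaos and Type-II intermittent solutions at the kinetic parameters used in~\cite{flores}. They also produce every other finite-dimensional flow, in the sense of Theorem~\ref{thm:main}. The construction relies on the delays being different. If $\tau_1=\tau_2$, the crossing frequencies solve $|p_3|^2=|p_1+p_2|^2$, which is cubic in $\omega^2$, so there are at most three.

The analysis also bears on Hopf criticality. In~\cite[Proposition~3.3]{flores}, criticality is read from a transversality parameter that depends only on the critical mode $s$. The same mode recurs when multiples of $2\pi/\omega$ are added to either delay. Its first Lyapunov coefficient has the sign of
\[
\Re\frac{\gamma(s,s)}{\partial_\lambda q-\tau_1Q_1-\tau_2Q_2}.
\]
By (H2), for $s$ near $s_*$ the signs as $\tau_1\to\infty$ and as $\tau_2\to\infty$ are opposite. The transversality parameter therefore does not determine criticality in the usual sense.

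Our results have definite limits. The delays are large and are not estimated, so they need not lie in the range simulated in~\cite{flores}. The solutions have small amplitude. The invariant manifolds should be expected to be of saddle type, because the neighbours of each selected eigenvalue lie on both sides of the imaginary axis. Whether the large-amplitude attractors seen in those simulations are chaotic, and which law governs their mean laminar length, remain open questions.

\end{document}
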